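\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\Opmon}{\mathsf{OpMon}}
\DeclareMathOperator{\Act}{\mathsf{OplaxAct}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\lab}[1]{\lvert\mathbf{#1}\rvert}
\newcommand{\To}{\Rightarrow}

\title{Coalgebroids and oplax actions via a lax slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

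\begin{document}

\begin{abstract}
Coalgebroids may be defined in a monoidal bicategory as opmonoidal arrows between enveloping monoidales. Abud Alcal\'a showed that, under an opmonadicity hypothesis, they are equivalent to oplax actions of a skew monoidale. We give a simpler proof of this theorem in its full generality.

We regard an oplax action as a lift of the acting skew monoidale to a lax slice. Conditions which previously needed separate pasting calculations then hold for one of two reasons: the cells which lift are closed under pasting, or there is only one cell which lifts.
\end{abstract}
\maketitle

\section{Motivation and Historical Context}

Takeuchi's bialgebroids \cite{Tak77} generalise bialgebras to a noncommutative base algebra $R$. Their coalgebraic part is a coalgebroid \cite{Tak87,Szl05}, a notion which makes sense for two algebras $R$ and $S$ and involves four module structures. Szlach\'anyi described bialgebroids first as opmonoidal monads on the category of $R$-bimodules \cite{Szl03}, and later as skew monoidal structures on the category of right $R$-modules \cite{Szl12}.

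Both descriptions can be stated in a monoidal bicategory, where the enveloping monoidale $R^\circ R$ of a biduality $R\dashv R^\circ$ stands for the bimodules. The first leads to the quantum categories of Day and Street \cite{DS04}, and Lack and Street compared it with the second \cite[Theorem 5.2]{LS12}. Abud Alcal\'a found the corresponding comparison for coalgebroids \cite{AA18a}: opmonoidal arrows $R^\circ R\to S^\circ S$ amount to oplax actions of a skew monoidale $R$ on $S$. That result is the basis of the sequel \cite{AA18b}, and it is the subject of this paper.

\section{Aim and Structure}

We prove the following theorem, which is \cite[Theorem 2.1 and Corollary 6.11]{AA18a}. The terminology is recalled below.

\begin{teo}[Abud Alcal\'a]\label{teo:main}
Let $R\dashv R^\circ$ and $S\dashv S^\circ$ be bidualities in an opmonadic-friendly monoidal bicategory $\M$. Let $i\dashv i^*$, with $i\colon I\to R$, be an adjunction whose opposite $i_\circ\dashv i^\circ$ is opmonadic. Then the following structures form equivalent categories:
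\begin{enumerate}
\item opmonoidal arrows $R^\circ R\to S^\circ S$;
\item oplax right actions $SR\to S$ of the skew monoidale $R$ with product $i^*R$ and unit $i$.
\end{enumerate}
More precisely, $J=i_\circ R\colon R\to R^\circ R$ is opmonoidal, and the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@C=14mm{
\Opmon(R^\circ R,S^\circ S)\ar[r]\ar[d]&\Opmon(R,S^\circ S)\ar[d]\\
\Act(R^\circ R;S)\ar[r]&\Act(R;S)
}}
\end{equation}
given horizontally by restriction along $J$ and vertically by transposition consists of equivalences and commutes up to isomorphism. Corresponding structures have the same underlying comonad on $S$.
\end{teo}

The proof in \cite{AA18a}, the only earlier one we know, goes along the top and the right of the square. It requires fifteen separate identities between pasting diagrams. Three show that $J$ is opmonoidal (Proposition 5.5), seven identify an auxiliary category of opmonoidal arrows with module structures (Lemma 5.8), and five deal with transposition (Theorem 6.7).

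We replace these calculations by one construction. In Section~\ref{sec:lifts} we attach to each object $A$ a Gray monoid $\M_A$ lying over $\M$, in such a way that the axioms for an oplax action on $A$ say that the cells $\alpha$, $\lambda$, and $\rho$ lift to $\M_A$. Every cell pasted from them then lifts too. Moreover, between suitable arrows exactly one cell lifts, so two cells which lift are equal without calculation. In Section~\ref{sec:transposition} this proves the transposition theorem for all three axioms at once. In Section~\ref{sec:opmonadicity} we obtain the opmonoidal structure of $J$ by transposing the regular action, and prove that the bottom of the square is an equivalence. This last statement is \cite[Theorem 6.10]{AA18a}, whose proof is only sketched there. We take definitions from \cite{AA18a} but rely on none of its results, and we do not treat its comodules.

Several ingredients are known. The monad $T$ of Section~\ref{sec:opmonadicity} is Szlach\'anyi's \cite{Szl12}. The plan of finding a $T$-module structure, and then extending by opmonadicity and a coequaliser, is that of \cite{LS12,AA18a}; compare also the normalisation of skew monoidal categories in \cite[Section 8]{LS14}. For monoidales, the transposition theorem is recorded by L\'opez Franco \cite[Section 4]{LF07}. The construction $\M_A$ adapts the folklore description of (op)monoidal functors as monoidales in a lax slice, and our use of the regular action is modelled on the Cayley-style proof of coherence in \cite{JS93}. Our contribution is to use these last two ideas to dispose of the calculations.

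\section{Background, Notation, and Conventions}

\subsection{Gray Monoids}
Theorem~\ref{teo:main} is invariant under monoidal biequivalence, and every monoidal bicategory is monoidally biequivalent to a Gray monoid \cite{GPS95}. So, as in \cite{AA18a}, we take $\M$ to be a Gray monoid. We write the tensor product as juxtaposition, horizontal composition and whiskering as $\circ$, and vertical composition as $\cdot$. Juxtaposition binds most tightly.

For $f\colon X\to X'$ and $g\colon Y\to Y'$ we put $fg=fY'\circ Xg$. The interchanger
\[
\Sigma_{f,g}\colon fY'\circ Xg\To X'g\circ fY
\]
is invertible, is natural in $f$ and $g$, is an identity when $f$ or $g$ is, and satisfies
\begin{gather}
\begin{aligned}
\Sigma_{f,g'\circ g}&=(X'g'\circ\Sigma_{f,g})\cdot(\Sigma_{f,g'}\circ Xg),\\
\Sigma_{f'\circ f,g}&=(\Sigma_{f',g}\circ fY)\cdot(f'Y'\circ\Sigma_{f,g}),
\end{aligned}\label{eq:G1}\\
Z\Sigma_{f,g}=\Sigma_{Zf,g},\qquad\Sigma_{fZ,g}=\Sigma_{f,Zg},\qquad\Sigma_{f,g}Z=\Sigma_{f,gZ}.\label{eq:G2}
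\end{gather}

An adjunction $f\dashv g$ with $f\colon X\to Y$ is \emph{opmonadic} if $-\circ f\colon\M(Y,Z)\to\M(X,Z)$ is monadic, up to equivalence, for every $Z$. One calls $\M$ \emph{opmonadic-friendly} if opmonadic adjunctions are stable under tensoring with objects on both sides, and reflexive coequalisers in the hom categories are stable under composition with arrows on both sides.

\subsection{Skew Monoidales and Opmonoidal Arrows}
A (right) \emph{skew monoidale} is an object $M$ with arrows $m\colon MM\to M$ and $u\colon I\to M$ and three \emph{constraints}
\[
\alpha\colon m\circ Mm\To m\circ mM,\qquad\lambda\colon1\To m\circ uM,\qquad\rho\colon m\circ Mu\To1,
\]
subject to five axioms \cite[Section 4]{LS12}. It is a \emph{monoidale} if the constraints are invertible. Each constraint has the form $\kappa\colon w\To w'$, where $w$ and $w'$ are words in $m$ and $u$ of the same arity $k\in\{1,3\}$. A subscript shows in which skew monoidale a word or constraint is taken.

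A \emph{pre-opmonoidal arrow} between skew monoidales is an arrow $C\colon M\to N$ with cells $C^2\colon C\circ m\To m\circ CC$ and $C^0\colon C\circ u\To u$. For each word $w$ above, pasting one $C^2$ for each $m$ and one $C^0$ for each $u$, together with interchangers, gives a cell $C^w\colon C\circ w_M\To w_N\circ C^{\otimes k}$. The arrow is \emph{opmonoidal} if
\begin{equation}\tag{OM}\label{eq:OM}
C^{w'}\cdot(C\circ\kappa_M)=(\kappa_N\circ C^{\otimes k})\cdot C^w
\end{equation}
for each of the three constraints $\kappa\colon w\To w'$. Opmonoidal arrows form a category $\Opmon(M,N)$, whose arrows are the cells $\zeta\colon C\To C'$ with
\begin{equation}\label{eq:OMcell}
C'^2\cdot(\zeta\circ m)=(m\circ\zeta\zeta)\cdot C^2,\qquad C'^0\cdot(\zeta\circ u)=C^0.
\end{equation}

\subsection{Oplax Actions}
Fix an object $A$. For $x\colon AX\to A$, $y\colon AY\to A$, and $f\colon X\to Y$, put
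\[
y[f]=y\circ Af\colon AX\to A,\qquad x\bullet y=y\circ xY\colon AXY\to A.
\]
Both operations are functors of their two arguments, and we apply them to cells as well. The product $\bullet$ is strictly associative with unit $1_A$, and $y[f][g]=y[f\circ g]$. For $z\colon AZ\to A$ we have an equality and an isomorphism
\begin{equation}\label{eq:bullet}
(y\bullet z)[fZ]=y[f]\bullet z,\qquad y\circ\Sigma_{z,f}\colon(z\bullet y)[Zf]\To z\bullet y[f].
\end{equation}

A \emph{pre-action} of a skew monoidale $M$ on $A$ is an arrow $a\colon AM\to A$ with cells $a^2\colon a[m]\To a\bullet a$ and $a^0\colon a[u]\To1_A$. It is an \emph{oplax (right) action} if
\begin{equation}\tag{OLA}\label{eq:OLA}
\begin{aligned}
(a^2\bullet a)\cdot a^2[mM]\cdot a[\alpha]&=(a\bullet a^2)\cdot(a\circ\Sigma_{a,m})\cdot a^2[Mm],\\
a[\rho]&=(a\bullet a^0)\cdot(a\circ\Sigma_{a,u})\cdot a^2[Mu],\\
(a^0\bullet a)\cdot a^2[uM]\cdot a[\lambda]&=1.
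\end{aligned}
\end{equation}
Oplax actions form a category $\Act(M;A)$, whose arrows are the cells $\varphi\colon a\To a'$ with
\begin{equation}\label{eq:OLAcell}
a'^2\cdot\varphi[m]=(\varphi\bullet\varphi)\cdot a^2,\qquad a'^0\cdot\varphi[u]=a^0.
\end{equation}
An oplax action structure may be transported along any invertible cell $a\cong a'$.

\subsection{Bidualities and Adjunctions}\label{ssec:examples}
A \emph{biduality} $S\dashv S^\circ$ consists of arrows $n\colon I\to S^\circ S$ and $e\colon SS^\circ\to I$ with invertible cells $\varsigma_l\colon1\To S^\circ e\circ nS^\circ$ and $\varsigma_r\colon eS\circ Sn\To1$ satisfying the two swallowtail equations \cite{DS97}. Put
\[
v=eS\colon SS^\circ S\to S,\qquad v^2=\Sigma_{e,v},\qquad v^0=\varsigma_r.
\]
The \emph{transposition} functor $v[-]\colon\M(X,S^\circ S)\to\M(SX,S)$ is an equivalence, with pseudoinverse $g\mapsto S^\circ g\circ nX$. The \emph{enveloping monoidale} $S^\circ S$ has product $p=S^\circ v$, unit $n$, and constraints $\alpha=S^\circ v^2$, $\lambda=\varsigma_lS$, and $\rho=S^\circ v^0$.

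Let $i\dashv i^*$ be an adjunction with $i\colon I\to R$, unit $\eta$, and counit $\varepsilon$. The skew monoidale $R$ of Theorem~\ref{teo:main} is given by
\[
m=i^*R,\qquad u=i,\qquad\alpha=\Sigma_{i^*,m},\qquad\lambda=\eta R,\qquad\rho=\varepsilon\cdot\Sigma_{i^*,i}.
\]

The \emph{evaluation} $(v,v^2,v^0)$ is an oplax action of $S^\circ S$ on $S$, and the \emph{regular action} $(m,\alpha,\rho)$ is an oplax action of $R$ on $R$. Indeed, let $d$ be $e$ or $i^*$ respectively. By \eqref{eq:G1} and \eqref{eq:G2}, the first two axioms in \eqref{eq:OLA} are the naturality of $\Sigma_{d,-}$ at $a^2$ and at $a^0$. For $v$, the third axiom is a swallowtail equation tensored with $S$. For $m$, naturality at $\lambda$ turns it into a triangle identity tensored with $R$.

Given also a biduality $R\dashv R^\circ$, the \emph{opposite} adjunction has $i_\circ=R^\circ i^*\circ n$ and $i^\circ=e\circ iR^\circ$, so that $e\circ Ri_\circ\cong i^*$. Replacing $i^*$ by an isomorphic arrow replaces $R$ by an isomorphic skew monoidale. Hence, keeping $i_\circ$ fixed, we may and do assume that $i^*=e\circ Ri_\circ$.

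\section{Oplax Actions as Lifts}\label{sec:lifts}

\begin{defi}
The \emph{lax slice} $\M_A$ is the following 2-category.
\begin{itemize}
\item An object $\B X=(X,x)$ is an object $X$ of $\M$ with an arrow $x\colon AX\to A$.
\item An arrow $\B f\colon(X,x)\to(Y,y)$ is an arrow $f\colon X\to Y$ with a cell $\lab f\colon y[f]\To x$, its \emph{label}. Identities have identity labels, and $\lab{g\circ f}=\lab f\cdot\lab g[f]$. We call $\B f$ \emph{strong} if its label is invertible.
\item A cell $\B f\To\B g$ is a cell $\sigma\colon f\To g$ of $\M$ such that
\begin{equation}\label{eq:lift}
\lab g\cdot y[\sigma]=\lab f.
\end{equation}
When $\B f$ and $\B g$ are understood, we express \eqref{eq:lift} by saying that $\sigma$ \emph{lifts}.
\end{itemize}
\end{defi}

Cells compose as in $\M$. Those which lift are clearly closed under vertical composition, and under inverses when these exist. They are closed under whiskering because equation \eqref{eq:lift} for $h\circ\sigma$ and for $\sigma\circ k$ is obtained by applying, respectively,
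\begin{equation}\label{eq:whisker}
\chi\mapsto\chi\cdot\lab h[f]\qquad\text{and}\qquad\chi\mapsto\lab k\cdot\chi[k]
\end{equation}
to both sides of the equation for $\sigma$.

\begin{prop}\label{prop:gray}
The 2-category $\M_A$ is a Gray monoid, with unit $(I,1_A)$ and
\[
(X,x)(Z,z)=(XZ,x\bullet z),\qquad\lab{fZ}=\lab f\bullet z,\qquad\lab{Zf}=(z\bullet\lab f)\cdot(y\circ\Sigma_{z,f}).
\]
The projection $\M_A\to\M$ preserves all the structure strictly. Strong arrows are closed under composition and tensor product.
\end{prop}
\begin{proof}
The equality in \eqref{eq:bullet} makes $-\B Z$ a 2-functor. The isomorphism in \eqref{eq:bullet} is natural in $y$ and $f$, and respects composition in $f$ by \eqref{eq:G1}, so $\B Z-$ is a 2-functor too. The unit laws and $(\B{fZ})\B W=\B f(\B{ZW})$ are immediate. The law $(\B{Zf})\B W=\B Z(\B{fW})$ is an instance of \eqref{eq:G2}, and $\B W(\B{Zf})=(\B{WZ})\B f$ is the expansion of $\Sigma_{z\circ wZ,f}$ by \eqref{eq:G1} and \eqref{eq:G2}.

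Next take $\B f\colon(X,x)\to(X',x')$ and $\B g\colon(Y,y)\to(Y',y')$. Using the naturality of $\Sigma_{-,g}$ at $\lab f$ in the first line, we have
\begin{align*}
\lab{fY'\circ Xg}&=(\lab f\bullet\lab g)\cdot(y'\circ\Sigma_{x'\circ Af,g}),\\
\lab{X'g\circ fY}&=(\lab f\bullet\lab g)\cdot(y'\circ\Sigma_{x',g}\circ AfY).
\end{align*}
Since $(x'\bullet y')[\Sigma_{f,g}]=y'\circ x'Y'\circ\Sigma_{Af,g}$, the second equation of \eqref{eq:G1} shows that $\Sigma_{f,g}$ lifts. The remaining axioms are equations between cells, and are inherited from $\M$. The claim about strong arrows is visible in the formulas.
\end{proof}

Thus \emph{any cell pasted from interchangers and cells which lift, tensored with any objects, itself lifts}. We shall use this constantly.

A pre-action $a$ of $M$ on $A$ is the same as an object $\B M=(M,a)$ with arrows $\B m\colon\B{MM}\to\B M$ and $\B u\colon\B I\to\B M$ over $m$ and $u$, whose labels are $a^2$ and $a^0$. Each word $w$ then names an arrow $\B w_M$ of $\M_A$. The three equations \eqref{eq:OLA} are literally \eqref{eq:lift} for $\alpha$, $\rho$, and $\lambda$. Hence \emph{a pre-action of $M$ is an oplax action if and only if the three constraints of $M$ lift}.

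\begin{lem}[Cancellation]\label{lem:cancel}
Let $\B f,\B g,\B g'\colon(X,x)\to(Y,y)$ be arrows of $\M_A$, and let $\sigma\colon f\To g$ and $\tau\colon g\To g'$ be cells of $\M$.
\begin{enumerate}
\item If $\tau\cdot\sigma$ and $\tau$ lift, so does $\sigma$.
\item If $\tau\cdot\sigma$ and $\sigma$ lift, and $y[\sigma]$ is an epimorphism, then $\tau$ lifts.
\item If $h\circ\sigma$ lifts, where $\B h$ is strong, then $\sigma$ lifts.
\item If $\sigma\circ k$ lifts, where $\B k$ is strong and $-[k]$ is faithful, then $\sigma$ lifts.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) are read off from $\lab{g'}\cdot y[\tau]\cdot y[\sigma]=\lab f$. In (iii) and (iv) the relevant operation in \eqref{eq:whisker} is injective.
\end{proof}

\begin{lem}[Uniqueness]\label{lem:unique}
Let $S\dashv S^\circ$ be a biduality, and let $\B f,\B g\colon\B X\to(S^\circ S,v)$ be arrows of $\M_S$ with $\B g$ strong. Then exactly one cell $f\To g$ lifts.
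\end{lem}
\begin{proof}
Equation \eqref{eq:lift} reads $v[\sigma]=\lab g^{-1}\cdot\lab f$, and $v[-]$ is fully faithful.
\end{proof}

\section{Restriction and Transposition}\label{sec:transposition}

Let $C\colon M\to N$ be a pre-opmonoidal arrow and $b$ a pre-action of $N$ on $A$. Put $a=b[C]$, and let $\B C\colon(M,a)\to(N,b)$ be $C$ with the identity label. The label
\[
\iota=\lab{CC}=b\circ\Sigma_{b[C],C}\colon(b\bullet b)[CC]\To a\bullet a
\]
is invertible and natural in $b$ and $C$. There is exactly one pre-action structure on $a$ for which $C^2$ and $C^0$ lift, since \eqref{eq:lift} for these cells says that
\begin{equation}\label{eq:restrict}
a^2=\iota\cdot b^2[CC]\cdot b[C^2],\qquad a^0=b^0\cdot b[C^0].
\end{equation}
We call it the \emph{restriction} of $b$ along $C$, and denote it again by $b[C]$. The structure cells of a composite $C\circ D$ are pasted from those of $C$ and $D$, so they lift, and therefore
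\begin{equation}\label{eq:assoc}
b[C][D]=b[C\circ D]\quad\text{as pre-actions}.
\end{equation}

\begin{lem}\label{lem:restrict}
In this situation, regard each side of \eqref{eq:OM} as a candidate for a cell $\B C\circ\B w_M\To\B w'_N\circ\B C^{\otimes k}$.
\begin{enumerate}
\item The left side of \eqref{eq:OM} lifts if and only if $\kappa_M$ does. The right side lifts if $\kappa_N$ does.
\item Let $b'$ be another pre-action and $\xi\colon b\To b'$ any cell. Equations \eqref{eq:OLAcell} for $\xi[C]$ arise from those for $\xi$ by applying to both sides, respectively,
\[
\chi\mapsto\iota\cdot\chi[CC]\cdot b[C^2]\qquad\text{and}\qquad\chi\mapsto\chi\cdot b[C^0].
\]
\item Let $C'$ be another pre-opmonoidal arrow and $\zeta\colon C\To C'$ any cell. Equations \eqref{eq:OLAcell} for $b[\zeta]$ arise from \eqref{eq:OMcell} by applying to both sides, respectively,
\[
\chi\mapsto\iota\cdot b^2[C'C']\cdot b[\chi]\qquad\text{and}\qquad\chi\mapsto b^0\cdot b[\chi].
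\]
\end{enumerate}
In particular, restriction is a functor $\Act(N;A)\times\Opmon(M,N)\to\Act(M;A)$.
\end{lem}
\begin{proof}
The cells $C^w$ and $C^{w'}$ are pasted from $C^2$ and $C^0$, so they lift. As $\B C$ is strong, part (i) follows from Lemma~\ref{lem:cancel}(i) and (iii). For (ii) and (iii), substitute \eqref{eq:restrict} in \eqref{eq:OLAcell}, and use the naturality of $\iota$ and the functoriality of $-[-]$.
\end{proof}

\begin{teo}\label{teo:transpose}
Let $M$ be a skew monoidale and $S\dashv S^\circ$ a biduality. For each arrow $C\colon M\to S^\circ S$, restriction of $v$ is a bijection from opmonoidal structures on $C$ to oplax action structures on $v[C]$. The resulting functor
\[
v[-]\colon\Opmon(M,S^\circ S)\to\Act(M;S)
\]
is an equivalence.
\end{teo}
\begin{proof}
Take $b=v$. Since $v^2$ and $v^0$ are invertible and $v[-]$ is fully faithful on hom categories, \eqref{eq:restrict} is a bijection between pairs $(C^2,C^0)$ and pairs $(a^2,a^0)$.

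Let $\kappa$ be any of the three constraints. The right side of \eqref{eq:OM} lifts because $v$ is an oplax action, and its target is strong. By Lemma~\ref{lem:unique}, equation \eqref{eq:OM} holds if and only if its left side lifts. By Lemma~\ref{lem:restrict}(i), this happens if and only if $\kappa_M$ lifts. This proves the first claim.

Every arrow $SM\to S$ is isomorphic to some $v[C]$, so the functor is essentially surjective. It is fully faithful because the operations in Lemma~\ref{lem:restrict}(iii) are injective for $b=v$.
\end{proof}

\section{Oplax Actions and Opmonadicity}\label{sec:opmonadicity}

From now on we assume the hypotheses of Theorem~\ref{teo:main}. Write $E=R^\circ R$, with product $p$, unit $n$, and evaluation $v=eR$. The letters $m,u,\alpha,\lambda,\rho$ refer to the skew monoidale $R$.

\subsection{The Regular Action}
The arrow $J=i_\circ R\colon R\to E$ satisfies $v[J]=m$. By Theorem~\ref{teo:transpose}, it has a unique opmonoidal structure for which $v[J]$ is the regular action. (This is the structure used in \cite{AA18a}; see Remark 6.12 there.) As $\alpha$ is invertible, \eqref{eq:restrict} shows that $J^2$ is invertible.

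Put $T=m\circ uR\colon R\to R$. We name four cells pasted from the constraints of $R$:
\begin{align*}
r&=(m\circ\rho R)\cdot(\alpha\circ RuR)&&\colon m\circ RT\To m,\\
l&=(m\circ\Sigma_{u,m}^{-1})\cdot(\alpha^{-1}\circ uRR)&&\colon m\circ TR\To T\circ m,\\
\mu&=(r\circ uR)\cdot(m\circ\Sigma_{u,T})&&\colon T\circ T\To T,\\
s&=(\rho\circ u)\cdot(m\circ\Sigma_{u,u})&&\colon T\circ u\To u.
\end{align*}
These lift for every oplax action of $R$, with $\B T=\B m\circ\B{uR}$. Writing $J^T$ for $J^w$ when $w$ is the word defining $T$, we name three more:
\begin{align*}
\psi&=(\lambda_E^{-1}\circ J)\cdot J^T&&\colon J\circ T\To J,\\
\psi_1&=(\psi E\circ RJ)\cdot(JE\circ\Sigma_{T,J}^{-1})&&\colon JJ\circ TR\To JJ,\\
\psi_2&=JE\circ R\psi&&\colon JJ\circ RT\To JJ.
\end{align*}
These lift whenever $E$ carries an oplax action $b$ and $R$ carries $b[J]$.

\begin{lem}\label{lem:equations}
The following equations hold in $\M$.
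\begin{align}
\psi\cdot(J\circ\lambda)&=1,\label{eq:c1}\\
\psi\cdot(J\circ\mu)&=\psi\cdot(\psi\circ T),\label{eq:c2}\\
J^0\cdot(J\circ s)&=J^0\cdot(\psi\circ u),\label{eq:c3}\\
(p\circ\psi_1)\cdot(J^2\circ TR)&=J^2\cdot(\psi\circ m)\cdot(J\circ l),\label{eq:c4}\\
(p\circ\psi_2)\cdot(J^2\circ RT)&=J^2\cdot(J\circ r).\label{eq:c5}
\end{align}
\end{lem}
\begin{proof}
Take $A=R$ and $b=v$. In each equation the two sides lift to parallel cells of $\M_R$, whose target is one of the strong arrows $\B J$, $\B n$, or $\B p\circ\B{JJ}$. Apply Lemma~\ref{lem:unique}.
\end{proof}

We now express the opmonadicity hypothesis in terms of these cells. By a \emph{module} for a monad $t$ on $X$ we mean an Eilenberg--Moore algebra for the monad $-[t]$ on $\M(AX,A)$.

\begin{lem}\label{lem:kleisli}
The triple $(T,\mu,\lambda)$ is a monad, and for all objects $A$, $X$, and $Y$ the following hold.
\begin{enumerate}
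\item The functor $g\mapsto(g[XJY],g[X\psi Y])$ is an equivalence from $\M(AXEY,A)$ to the category of $XTY$-modules. In particular, $-[XJY]$ is faithful, and so is each $-[J^{\otimes k}]$.
\item For each $g\colon AXE\to A$, the cell $g[XJ^0]$ is a coequaliser of $g[X(\psi\circ u)]$ and $g[X(J\circ s)]$. In particular, it is an epimorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Call a cell $\gamma\colon J\circ t\To h$ \emph{universal} if, for each $f$, the map $\sigma\mapsto\gamma\cdot(J\circ\sigma)$ is a bijection from cells $f\To t$ to cells $J\circ f\To h$. We claim that $J^0$ and $\psi$ are universal. They lift for $b=v$, which means that
\[
v^0\cdot v[J^0]=\rho=\varepsilon\cdot\Sigma_{i^*,u},\qquad v[\psi]=\lab T=r=(m\circ\varepsilon R)\cdot\Sigma_{i^*,T},
\]
the last equality being \eqref{eq:G1}. So for $\sigma\colon f\To i$ and $\sigma\colon f\To m\circ iR$ respectively, naturality of $\Sigma$ gives
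\begin{align*}
v^0\cdot v[J^0\cdot(J\circ\sigma)]&=\varepsilon\cdot(\sigma\circ i^*)\cdot\Sigma_{i^*,f},\\
v[\psi\cdot(J\circ\sigma)]&=(m\circ\varepsilon R)\cdot(\sigma\circ i^*R)\cdot\Sigma_{i^*,f}.
\end{align*}
Apart from the invertible last factor, the right sides are the mates of $\sigma$ under $i\dashv i^*$ and $iR\dashv i^*R$. Taking mates is a bijection and $v[-]$ is fully faithful, so the claim follows.

Let $K=i^\circ R$, and let $\omega$ be the counit of $J\dashv K$. The cells $\omega\circ n$ and $\omega\circ J$ are universal as well. Hence there are isomorphisms $K\circ n\cong u$ and $K\circ J\cong T$ which carry them to $J^0$ and $\psi$. These isomorphisms carry the unit and multiplication of the monad $K\circ J$, and the cell $K\circ\omega\circ n$, to cells $\lambda'$, $\mu'$, and $s'$. By a triangle identity and the interchange law, the primed cells satisfy \eqref{eq:c1}--\eqref{eq:c3}. Universality then forces $\lambda'=\lambda$, $\mu'=\mu$, and $s'=s$.

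So $T$ is, up to isomorphism, the monad of $J\dashv K$. Since $\M$ is opmonadic-friendly, $AXJY\dashv AXKY$ is opmonadic, and this is (i). The counit of a monadic adjunction is the coequaliser of its canonical reflexive pair \cite[Section VI.7]{Mac98}. Thus $g[X\omega]$ is the coequaliser of $g[X(\omega\circ J\circ K)]$ and $g[X(J\circ K\circ\omega)]$. Precomposition with $AXn$ preserves this coequaliser, and the two isomorphisms turn the result into (ii).
\end{proof}

\subsection{The Extension Theorem}
It remains to extend oplax actions along $J$.

\begin{teo}\label{teo:extend}
For every object $A$, the restriction functor
\[
-[J]\colon\Act(E;A)\to\Act(R;A)
\]
is an equivalence.
\end{teo}
\begin{proof}
For an oplax action $a$ of $R$ on $A$, put
\[
\tau_a=\lab T=(a^0\bullet a)\cdot a^2[uR]\colon a[T]\To a.
\]
That $\lambda$ and $\mu$ lift says precisely that $(a,\tau_a)$ is a $T$-module. Each arrow $\varphi\colon a\To a'$ of $\Act(R;A)$ is a module morphism, since \eqref{eq:OLAcell} gives
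\[
\tau_{a'}\cdot\varphi[T]=(a^0\bullet\varphi)\cdot a^2[uR]=\varphi\cdot\tau_a.
\]
If $a=b[J]$ for an oplax action $b$, then $\psi$ lifts; that is, $\tau_a=b[\psi]$.

\emph{Full faithfulness.} By these remarks and Lemma~\ref{lem:kleisli}(i), each arrow $b[J]\To b'[J]$ of $\Act(R;A)$ is $\xi[J]$ for a unique cell $\xi\colon b\To b'$. The operations of Lemma~\ref{lem:restrict}(ii) are injective for $C=J$, because $J^2$ is invertible, $-[JJ]$ is faithful, and $b[J^0]$ is an epimorphism. So $\xi$ is an arrow of $\Act(E;A)$.

For essential surjectivity, fix an oplax action $a$ of $R$. We construct $b$, $b^0$, and $b^2$ in turn, and then check the axioms.

\emph{The arrow.} By Lemma~\ref{lem:kleisli}(i), the module $(a,\tau_a)$ is isomorphic to $(b[J],b[\psi])$ for some $b\colon AE\to A$. After transporting the action we may assume that they are equal. Let $\B J\colon(R,a)\to(E,b)$ be $J$ with the identity label. The equation $\tau_a=b[\psi]$ says that $\psi$ lifts, and hence $\psi_1$ and $\psi_2$ lift.

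\emph{The unitor.} That $s$ lifts says that $a^0\cdot b[J\circ s]=a^0\cdot b[\psi\circ u]$. By Lemma~\ref{lem:kleisli}(ii), there is a cell $b^0\colon b[n]\To1_A$ with $a^0=b^0\cdot b[J^0]$.

\emph{The associator.} Put $g=b[p]$, $h=b\bullet b$, and $\iota=\lab{JJ}$, and define $\beta\colon g[JJ]\To h[JJ]$ by
\[
a^2=\iota\cdot\beta\cdot b[J^2].
\]
Let $\B q$ be the arrow $p\circ JJ$ with label $\iota\cdot\beta$, so that $J^2$ lifts to an invertible cell $\B J\circ\B m\To\B q$. Write $\B T_1=\B{TR}$ and $\B T_2=\B{RT}$. By \eqref{eq:c4} and \eqref{eq:c5}, each $p\circ\psi_j$ lifts to a cell $\B q\circ\B T_j\To\B q$. Equation \eqref{eq:lift}, first for this cell and then for $\psi_j$, gives
\[
\iota\cdot\beta\cdot g[\psi_j]=\lvert\B T_j\rvert\cdot\iota[T_j]\cdot\beta[T_j]=\iota\cdot h[\psi_j]\cdot\beta[T_j].
\]
Therefore
\begin{equation}\label{eq:equivariant}
\beta\cdot g[\psi_j]=h[\psi_j]\cdot\beta[T_j]\qquad(j=1,2).
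\end{equation}
For $j=2$ this makes $\beta$ a morphism of $RT$-modules. By Lemma~\ref{lem:kleisli}(i), we have $\beta=\beta'[RJ]$ for some $\beta'\colon g[JE]\To h[JE]$. Substitute this in the case $j=1$, cancel the invertible cell $g[JE][\Sigma_{T,J}^{-1}]$, and use the faithfulness of $-[RJ]$. The result is
\[
\beta'\cdot g[\psi E]=h[\psi E]\cdot\beta'[TE].
\]
So $\beta'$ is a morphism of $TE$-modules, and $\beta'=b^2[JE]$ for some $b^2\colon g\To h$. Thus $\beta=b^2[JJ]$.

\emph{The axioms.} By \eqref{eq:restrict}, the pre-action $(b,b^2,b^0)$ restricts to $a$. Let $\kappa\colon w\To w'$ be any of the three constraints. As $\kappa_R$ lifts, so does the left side of \eqref{eq:OM} for $J$, which equals $(\kappa_E\circ J^{\otimes k})\cdot J^w$. The cell $J^w$ lifts too. Moreover, $b[J^w]$ is an epimorphism: for $\kappa=\alpha$ or $\lambda$ it is invertible, and for $\kappa=\rho$ it is $b[p\circ JE][RJ^0]$ composed with invertible cells, so Lemma~\ref{lem:kleisli}(ii) applies. By Lemma~\ref{lem:cancel}(ii) the cell $\kappa_E\circ J^{\otimes k}$ lifts, and by Lemma~\ref{lem:cancel}(iv) so does $\kappa_E$. Hence $b$ is an oplax action.
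\end{proof}

Before concluding, we spell out the last clause of Theorem~\ref{teo:main}. An oplax action of $I$ on $S$ is a comonad on $S$. The unit $i\colon I\to R$ is opmonoidal, with cells $\lambda\circ i$ and $1$, by the $\alpha$-$\lambda$ and $\lambda$-$\rho$ axioms of a skew monoidale. The \emph{underlying comonad} of an oplax action $a$ of $R$ is $a[i]$. That of an opmonoidal arrow $C\colon R^\circ R\to S^\circ S$ is the transpose of its restriction along $i_\circ i=J\circ i\colon I\to R^\circ R$.

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Let $v_S$ be the evaluation of $S\dashv S^\circ$. By \eqref{eq:assoc} we have $v_S[C][J]=v_S[C\circ J]$, so the square \eqref{eq:square} commutes. Its vertical sides are equivalences by Theorem~\ref{teo:transpose}, and its bottom is an equivalence by Theorem~\ref{teo:extend}. Hence its top is one too. Finally, if $a=v_S[C][J]$, then $a[i]=v_S[C\circ J\circ i]$ by \eqref{eq:assoc}, so the underlying comonads agree.
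\end{proof}

\begin{rem}
The underlying comonad of $C$ must be formed with $i_\circ i$, and not with the unit $n$ of $R^\circ R$, as a literal reading of \cite[Remark 6.9]{AA18a} might suggest. For the identity of $R^\circ R$, restriction along $n$ gives the identity comonad up to isomorphism, whereas the regular action has comonad $i\circ i^*$.
\end{rem}

\begin{exa}
In the bicategory of algebras and bimodules over a commutative ring, restriction along $i_\circ i$ forgets both $R$-actions of a coalgebroid and leaves its $S$-coring $C$. The corresponding oplax action remembers one of the two actions, say $c\mapsto xc$ for $x\in R$. The label $\tau_a$ recovers the other as $cx=\sum\varepsilon_C(xc_{(1)})\,c_{(2)}$, where $\varepsilon_C$ is the counit of the coring.
\end{exa}

\end{document}
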